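# HALF-TURNS AND THE LARGENESS OF ARITHMETIC KLEINIAN GROUPS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper gives short proofs of the largeness theorems of Lackenby, Long and Reid [14] for arithmetic Kleinian groups. A group is *large* if it has a finite index subgroup that maps onto a free group of rank two. Its *virtual first Betti number* $vb_1$ is the supremum of the first Betti numbers of its finite index subgroups.

Every lattice in $\mathrm{PSL}(2,\mathbb C)$ is now known to be large, by the theorem of Agol [2], which rests on the work of Kahn–Markovic and Wise. The theorems below are therefore known, and the contribution lies in their proofs. These use none of that theory, and no result of [14].

The main theorem is the following.

**Theorem 1.1.** *Let $\Gamma$ be an arithmetic Kleinian group with $vb_1(\Gamma)>0$. Then $\Gamma$ is large.*

Under the stronger hypothesis $vb_1\ge 4$, this is Theorem 1.3 of [14]. The form above is due to Cooper, Long and Reid [8]. Its existing proof has four stages.

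1. One shows that $vb_1>0$ implies $vb_1=\infty$ (see [1], [8] or [17]).
2. One builds a commensurable group containing $\mathbb Z/2\times\mathbb Z/2$, and selects one of its three involutions.
3. One proves that cyclic covers of the quotient orbifold have linear growth of mod 2 homology.
4. One applies Lackenby's characterisation of large groups [10].

We bypass the first two stages by writing down an involution that works. It is the half-turn about the axis of $a^nba^{-2n}b^{-1}a^n$, for suitable $a,b\in\Gamma$ and large $n$. In place of the last two stages, we apply Smith's inequality and pass to one double cover, in which the free quotient is visible. No orbifolds or quoted largeness criteria are needed. The proof consists of Lemma 2.1, §3, §4.1 and §4.2.

The next two results, Theorems 1.2 and 1.6 of [14], are not needed for Theorem 1.1, but each now takes only a few lines. Together they also prove the cocompact case of Theorem 1.1 under the original hypothesis $vb_1\geq 4$, without the harmonic function used in §4.1.

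**Theorem 1.2.** *Every arithmetic Kleinian group is commensurable with one containing $\mathbb Z/2\times\mathbb Z/2$.*

**Theorem 1.3.** *A cocompact Kleinian group that contains $\mathbb Z/2\times\mathbb Z/2$ and has $vb_1\ge4$ is large.*

We also reprove the other principal largeness result of [14], which is Theorem 1.9 there.

**Theorem 1.4.** *Assume that no infinite fundamental group of a closed orientable 3-manifold has Property $(\tau)$. Then all arithmetic Kleinian groups are large.*

The hard step here is to find a commensurable orbifold that has a singular vertex and whose underlying manifold has infinite fundamental group. In [14] this takes a count of singular vertices, an estimate for small subgraphs of trivalent graphs, and the Golod–Shafarevich inequality. In §5 we exhibit a congruence subgroup that does it directly.

Several ideas are borrowed. The strategy of lifting a fixed circle to cyclic covers is that of [14]. Half-turns about closed geodesics appear in [14], and the idea of using them, for null-homologous geodesics in particular, to produce cohomology should be credited to [8]. Agol [1], following Borel, moves harmonic forms by the commensurator. Other sources are given where they are used. The two arguments that appear to be new are the direct construction in §4.1 and the choice of subgroup in §5.

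## 2. Involutions in the commensurator

**2.1** We first fix notation (see [15] for background). Let $k$ be a number field with one complex place and ring of integers $R_k$. Let $B$ be a quaternion algebra over $k$ ramified at every real place. Using the complex place, we regard $B$ as a subring of $M(2,\mathbb C)$. Write $\mathrm PB^*$ for the image of $B^*$ in $\mathrm{PGL}(2,\mathbb C)=\mathrm{PSL}(2,\mathbb C)$.

For an order $\mathcal O$ of $B$, let $\mathcal O^1$ be its group of elements of determinant one, and let $\Gamma^1_{\mathcal O}$ be the image of $\mathcal O^1$ in $\mathrm PB^*$. The *arithmetic* Kleinian groups are those commensurable with some $\Gamma^1_{\mathcal O}$. They are lattices. Those that are not cocompact are commensurable, after conjugation, with $\mathrm{PSL}(2,R_k)$ for an imaginary quadratic field $k$.

Both largeness and $vb_1$ are commensurability invariants. By Selberg's lemma, we may pass to torsion-free subgroups whenever convenient.

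The following standard fact is all the arithmetic needed for Theorem 1.1 in the cocompact case.

**Lemma 2.1.** *Let $\Gamma$ be commensurable with $\Gamma^1_{\mathcal O}$, and let $F$ be a finite subgroup of $\mathrm PB^*$. Then $\Delta=\bigcap_{x\in F}x\Gamma x^{-1}$ has finite index in $\Gamma$ and is normalised by $F$.*

*Proof.* For $x\in B^*$, the order $x\mathcal Ox^{-1}$ contains $m\mathcal O$ for some integer $m>0$. So $x\mathcal O^1x^{-1}$ contains $\mathcal O^1\cap(1+m\mathcal O)$, which has finite index in $\mathcal O^1$. Hence each $\Gamma\cap x\Gamma x^{-1}$ has finite index in $\Gamma$. Finally, conjugation by $F$ permutes the groups being intersected. $\square$

*Proof of Theorem 1.2.* The algebra $B$ has a basis $1,i,j,ij$ with $i^2,j^2\in k^*$ and $ij=-ji$. The image of this basis in $\mathrm PB^*$ is a subgroup $V\cong\mathbb Z/2\times\mathbb Z/2$. Apply Lemma 2.1 with $F=V$. The group $\Delta V$ is commensurable with $\Gamma$. $\square$

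This description of $V$ is classical. See [6] for a full treatment of finite subgroups of arithmetic Kleinian groups.

**2.2** A *half-turn* is a rotation of $\mathbb H^3$ through angle $\pi$ about a geodesic. We record two observations.

(a) If $\gamma\in\Gamma^1_{\mathcal O}$ is loxodromic, then the half-turn about its axis lies in $\mathrm PB^*$. Indeed, lift $\gamma$ to a matrix in $\mathcal O^1$. In a basis of eigenvectors of this matrix, the element $\gamma-\gamma^{-1}$ of $B$ is a non-zero multiple of $\mathrm{diag}(1,-1)$.

(b) A half-turn that normalises a torsion-free cocompact Kleinian group $\Delta$ induces an orientation-preserving isometric involution of $\mathbb H^3/\Delta$. The fixed set is a disjoint union of simple closed geodesics, one of which is the image of the axis.

## 3. A largeness criterion

**Notation.** Manifolds denoted by $N$ are connected. For a space $X$, put $d_2(X)=\dim H^1(X;\mathbb F_2)$. Given a surjection $\psi\colon\pi_1(N)\to\mathbb Z$, let $N_n$ be the cover corresponding to $\psi^{-1}(n\mathbb Z)$.

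The aim of this section is the following manifold version of Theorem 5.5 of [14].

**Theorem 3.1.** *Let $\sigma$ be a smooth involution of a closed orientable 3-manifold $N$, and let the circle $C$ be a component of its fixed set. Suppose that some non-zero $\psi\in H^1(N;\mathbb Q)$ satisfies $\sigma^*\psi=\psi$ and $\psi(C)=0$. Then $\pi_1(N)$ is large.*

We need two lemmas. The first is a case of Theorem 1.10 of [12], and is close to Howie's criterion [9, §2]. The double cover in its proof is a device from [14, §9] and [13, §3].

**Lemma 3.2.** *Let $N$ be a compact orientable 3-manifold, and let $\psi\colon\pi_1(N)\to\mathbb Z$ be onto. If $d_2(N_n)$ is unbounded, then $\pi_1(N)$ is large.*

*Proof.* Let $S_0$ be a properly embedded oriented surface dual to $\psi$. Choose $n$ with $d_2(N_n)\ge d_2(S_0)+2$. There is a copy of $S_0$ in $N_n$ dual to the non-zero class $\psi/n$. So some component $S$ of this copy is non-separating.

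At least four classes in $H^1(N_n;\mathbb F_2)$ vanish on $S$. At most two vanish on $N_n-S$, since such a class is determined by its value on a loop crossing $S$ once. Take a class that vanishes on $S$ but not on $N_n-S$.

In the corresponding double cover, the preimage of $S$ consists of two disjoint two-sided surfaces whose union has connected complement. Collapse a product neighbourhood of each surface to an interval, and the rest of the cover to a point. The resulting map to a wedge of two circles is onto on fundamental groups. $\square$

The second lemma is Smith's inequality [4, Chapter III], whose usual proof we include. It is applied to quotient 3-orbifolds in [16, §10].

**Lemma 3.3.** *If $F$ is the fixed set of a smooth involution $\sigma$ of a closed manifold $N$, then $\dim H_*(F;\mathbb F_2)\le\dim H_*(N;\mathbb F_2)$.*

*Proof.* Triangulate $N$ equivariantly, and subdivide so that every invariant simplex is fixed pointwise. Work with mod 2 chains and put $D=(1+\sigma)C_*(N)$. The map $1+\sigma$ gives an exact sequence
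$$0\to D\oplus C_*(F)\to C_*(N)\to D\to0.$$
Writing $h_r$ for $\dim H_r$, we obtain $h_r(D)+h_r(F)\le h_{r+1}(D)+h_r(N)$. Now sum over $r\ge0$. $\square$

*Proof of Theorem 3.1.* Choose a basepoint $x\in C$, and rescale $\psi$ to a surjection $\pi_1(N,x)\to\mathbb Z$. As $\psi$ is invariant, $\sigma$ lifts to an involution $\sigma_n$ of $N_n$ fixing a chosen point $\tilde x$ above $x$.

When a loop is lifted to a path starting at $\tilde x$, its endpoint depends only on the value of $\psi$ on the loop. So $\sigma_n$ fixes every point above $x$. By uniqueness of path lifting, it fixes the preimage of $C$ pointwise. Since $\psi(C)=0$, this preimage consists of $n$ circles, each a component of the fixed set of $\sigma_n$. Lemma 3.3 and Poincaré duality give
$$2n\le 2+2d_2(N_n).$$
Hence Lemma 3.2 applies. $\square$

## 4. Largeness from the first Betti number

**4.1** *Proof of Theorem 1.1 when $\Gamma$ is cocompact.* We may assume that $\Gamma$ is a torsion-free subgroup of $\Gamma^1_{\mathcal O}$ with a non-zero homomorphism $\phi\colon\Gamma\to\mathbb Z$. By Hodge's theorem, $\phi$ is represented by a harmonic 1-form on $\mathbb H^3/\Gamma$. A primitive of its lift is a harmonic function $f\colon\mathbb H^3\to\mathbb R$ with
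$$f(gx)=f(x)+\phi(g)\qquad(g\in\Gamma).$$

**Claim.** *There is a loxodromic $\gamma\in\ker\phi$ on whose axis $f$ is not constant.*

Pick $a\in\Gamma$ with $\phi(a)\ne0$. Then $f$ is not constant on the axis of $a$. Choose coordinates so that $a=\mathrm{diag}(\lambda,\lambda^{-1})$ with $|\lambda|>1$. Since $\Gamma$ is not the union of two proper subgroups, some $b=(b_{rs})\in\Gamma$ fixes neither $0$ nor $\infty$. Thus $b_{12}b_{21}\ne0$. The elements
$$\gamma_n=a^nba^{-2n}b^{-1}a^n$$
lie in $\ker\phi$, and
$$\lambda^{-4n}\gamma_n\longrightarrow
\begin{pmatrix}1&0\\0&0\end{pmatrix}b\begin{pmatrix}0&0\\0&1\end{pmatrix}b^{-1}\begin{pmatrix}1&0\\0&0\end{pmatrix}
=\begin{pmatrix}-b_{12}b_{21}&0\\0&0\end{pmatrix}.$$
The limit is diagonal, with eigenvalues of different moduli. So $\gamma_n$ is eventually loxodromic and its fixed points tend to $0$ and $\infty$. That is, its axis tends to the axis of $a$. By continuity, $f$ is not constant on the axis of $\gamma_n$ for large $n$. This proves the claim.

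Let $\sigma$ be the half-turn about the axis of $\gamma$. By §2.2(a) and Lemma 2.1, the group $\Delta=\Gamma\cap\sigma\Gamma\sigma$ has finite index in $\Gamma$ and is normalised by $\sigma$. It contains $\gamma$, because $\gamma$ commutes with $\sigma$. Let $N=\mathbb H^3/\Delta$, and let $C$ be the image of the axis, as in §2.2(b). Define $\psi\colon\Delta\to\mathbb Z$ by
$$\psi(\delta)=\phi(\delta)+\phi(\sigma\delta\sigma).$$
This is $\sigma$-invariant. It vanishes on $C$, because $\psi(\gamma)=2\phi(\gamma)=0$ and $\gamma$ represents a non-zero power of $C$.

It remains to see that $\psi\neq0$. The harmonic function $u=f+f\circ\sigma$ satisfies $u(\delta x)=u(x)+\psi(\delta)$ for $\delta\in\Delta$. If $\psi$ were zero, $u$ would descend to the closed manifold $N$, and so would be constant. But $u=2f$ on the axis of $\gamma$, contradicting the claim.

By Theorem 3.1, $\Delta$ is large, and hence so is $\Gamma$. $\square$

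**4.2** When there are cusps, no hypothesis on $vb_1$ is needed, and boundary tori take the place of fixed circles. This is essentially the argument of [7].

*Proof of Theorem 1.1 when $\Gamma$ is not cocompact.* We may assume that $\Gamma$ is a torsion-free finite index subgroup of the principal congruence subgroup of level 2 in $\mathrm{PSL}(2,R_k)$. Reduction mod 2 shows that the cusps $0$, $1$ and $\infty$ are inequivalent. So the compact core $N$ of $\mathbb H^3/\Gamma$ has at least three boundary tori.

By Poincaré duality, the first Betti number of a compact orientable 3-manifold is at least its number of boundary tori. Hence $b_1(N)\ge3$, and some surjection $\psi\colon\pi_1(N)\to\mathbb Z$ vanishes on a chosen boundary torus. This torus has $n$ lifts to $N_n$, so $d_2(N_n)\ge b_1(N_n)\ge n$. Apply Lemma 3.2. $\square$

**4.3** *Proof of Theorem 1.3.* Let $V=\{1,\sigma_1,\sigma_2,\sigma_3\}$ be the given subgroup. Choose a torsion-free normal subgroup $\Delta$ of finite index with $b_1(\Delta)\ge4$. Then $V$ acts on $N=\mathbb H^3/\Delta$. The axis of $\sigma_r$ projects to a circle $C_r$ as in §2.2(b), and $V$ preserves each $C_r$ because it is abelian.

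The classes in $H^1(N;\mathbb Q)$ vanishing on $C_1$, $C_2$ and $C_3$ therefore form a non-zero $V$-invariant subspace. Let $\psi$ be a common eigenvector of $V$ in this subspace. Since $\sigma_1\sigma_2\sigma_3=1$, its three eigenvalues are not all $-1$. So some $\sigma_r$ fixes $\psi$, and Theorem 3.1 applies to $\sigma_r$ and $C_r$. $\square$

## 5. A congruence cover and its underlying manifold

We now turn to Theorem 1.4. For an orientable 3-orbifold $O$, write $|O|$ for its underlying 3-manifold. If $O=\mathbb H^3/H$, then $\pi_1(|O|)$ is the quotient of $H$ by the subgroup generated by its torsion elements. This section proves the following replacement for Theorem 8.1 of [14].

**Theorem 5.1.** *Every cocompact arithmetic Kleinian group is commensurable with a Kleinian group $H$ such that*

(i) *$H$ contains $V\cong\mathbb Z/2\times\mathbb Z/2$, and every finite subgroup of $H$ embeds in $V$;*

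(ii) *$\pi_1(|\mathbb H^3/H|)$ is infinite.*

We quote two classical facts.

* *Strong approximation* [15, §7.7]. For all but finitely many primes $P$ of $k$, we have $\mathcal O/P\mathcal O\cong M(2,R_k/P)$. For any finite set of the remaining primes, reduction maps $\mathcal O^1$ onto $\prod_P\mathrm{SL}(2,R_k/P)$.
* If a finite group acts freely on a homotopy 3-sphere, then its Sylow 2-subgroups are cyclic or generalised quaternion [5, §VI.9]. In particular, they are generated by two elements.

Products of congruence quotients are also used in [14, §4]. The new point is the subgroup that we pull back.

*Proof of Theorem 5.1.* Take $i$, $j$ and $V$ as in the proof of Theorem 1.2, scaled so that $\alpha=i^2$ and $\beta=j^2$ lie in $R_k$. The $R_k$-span $\mathcal O$ of $1,i,j,ij$ is an order normalised by $i$ and $j$. So $G=\Gamma^1_{\mathcal O}V$ is a group in the given commensurability class.

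For a prime $P$ not dividing $2\alpha\beta$, reduction defines a homomorphism $\rho_P\colon G\to\mathrm{PGL}(2,R_k/P)$. Its image lies in $\mathrm{PSL}(2,R_k/P)$ when $\det i=-\alpha$ and $\det j=-\beta$ are squares mod $P$. This holds for infinitely many $P$, since infinitely many primes split completely in $k(\sqrt{-\alpha},\sqrt{-\beta})$.

A non-trivial element of $G$ has a non-zero coefficient of $i$, $j$ or $ij$, and so is killed by only finitely many $\rho_P$. Also, $G$ has finitely many conjugacy classes of torsion elements. Hence $\ker\rho_P$ is torsion-free for all but finitely many $P$.

Let $E=(\mathbb Z/2)^3$, written multiplicatively. For each $\theta\in\mathrm{Hom}(E,V)$, choose a different prime $P_\theta$ with all the above properties, and write $\rho_\theta$ for reduction at $P_\theta$. By strong approximation,
$$\rho=(\rho_\theta)_\theta\colon G\to\prod_\theta\mathrm{PSL}(2,R_k/P_\theta)$$
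is onto. Define a homomorphism $\iota$ from $V\times E$ to this product by
$$\iota(v,e)=\big(\rho_\theta(v\,\theta(e))\big)_\theta .$$
Each $\rho_\theta$ is injective on $V$. So if $\iota(v,e)=1$, then $v\,\theta(e)=1$ for every $\theta$, which forces $v=1$ and then $e=1$. Thus $\iota$ is injective.

Set $H=\rho^{-1}(\iota(V\times E))$. This has finite index in $G$, and it contains $V$ because $\rho(v)=\iota(v,1)$. The map $\iota^{-1}\rho\colon H\to V\times E$ is onto and has torsion-free kernel.

Suppose that a torsion element $h\in H$ maps to $(v,e)$ with $e\ne1$. Then $h\neq1$, and there is some $\theta$ with $\theta(e)=v$. For this $\theta$ we have $\rho_\theta(h)=\rho_\theta(v^2)=1$, although $\ker\rho_\theta$ is torsion-free. This contradiction shows that all torsion in $H$ maps into $V\times1$. That proves (i), and shows that $\pi_1(|\mathbb H^3/H|)$ maps onto $E$.

If this fundamental group were finite, it would act freely on the universal cover of $|\mathbb H^3/H|$, a homotopy 3-sphere. A Sylow 2-subgroup would then be generated by two elements and yet map onto $(\mathbb Z/2)^3$. This is impossible, so (ii) holds. $\square$

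## 6. Largeness when Property $(\tau)$ fails

**Definition.** For a set $A$ of vertices in a graph, let $\partial A$ be the set of edges joining $A$ to its complement. A group with a fixed finite generating set *fails to have Property $(\tau)$* if the following holds for every $\epsilon>0$. The Schreier graph of some finite index subgroup has a non-empty set $A$, consisting of at most half of its vertices, with $|\partial A|<\epsilon|A|$. This does not depend on the generating set.

The next result takes the place of Theorem 9.1 of [14]. Its proof avoids triangulations and normal surfaces by counting cocycles, in the manner of [10] and [11]. It may be viewed as a mod 2 variant of the Baumslag–Pride theorem [3].

**Proposition 6.1.** *Let*
$$H=\langle x_1,\dots,x_p\mid r_1,\dots,r_q,\ w_1^2,\dots,w_s^2\rangle,\qquad p\ge q+2.$$
*If $Q=H/\langle\!\langle w_1,\dots,w_s\rangle\!\rangle$ fails to have Property $(\tau)$, then $H$ is large.*

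*Proof.* Let $L$ be the total length of the relators. Choose a finite index subgroup of $Q$, and a set $A$ of at most half the vertices of its Schreier graph, such that $(1+L^2)|\partial A|<|A|$. This graph is the 1-skeleton of the corresponding finite cover $K$ of the presentation complex of $H$. Fix a spanning tree $T$ in it.

Every lift of $w_l$ to $K$ is a closed loop. So a 2-cell above $w_l^2$ runs twice round a loop, and imposes no condition on mod 2 cocycles.

Call an edge *interior to $A$* if $A$ contains its endpoints and all vertices of every 2-cell running over it. Let $Z_A$ be the space of mod 2 cocycles on $K$ supported on edges that are interior to $A$ and not in $T$. We estimate its dimension.

* Exactly $p|A|$ edges start in $A$.
* Any of these that is not interior to $A$ lies in $\partial A$, or shares a 2-cell with an edge of $\partial A$. Each edge lies on at most $L$ 2-cells, each of length at most $L$. So there are at most $(1+L^2)|\partial A|$ such edges.
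* At most $|A|-1$ edges of $T$ have both endpoints in $A$.
* The only 2-cells imposing a condition lie above some $r_l$ and have all their vertices in $A$. There are at most $q|A|$ of these.

Therefore
$$\dim Z_A\ge(p-q-1)|A|+1-(1+L^2)|\partial A|>1.$$
The complement $A'$ of $A$ satisfies $\partial A'=\partial A$ and $|A'|\ge|A|$, so $\dim Z_{A'}>1$ also.

Two independent cocycles in $Z_A$ label the edges interior to $A$ by elements of $V=(\mathbb Z/2)^2$, and these labels generate $V$. Label the edges interior to $A'$ in the same way, using a second copy $V'$. Give all other edges the trivial label.

No 2-cell runs over both an edge interior to $A$ and an edge interior to $A'$. So the product of the labels round each 2-cell is trivial in $V*V'$, and reading labels along loops defines a homomorphism $\pi_1(K)\to V*V'$. The edges of $T$ have trivial labels, so every label lies in the image and the homomorphism is onto. The kernel of $V*V'\to V\times V'$ is free of rank 9. Hence $H$ is large. $\square$

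*Proof of Theorem 1.4.* By §4.2, only cocompact groups need be considered. Take $H$ from Theorem 5.1, and put $O=\mathbb H^3/H$. By (i), the singular locus $\Sigma$ consists of circles and trivalent graphs, has at least one vertex, and has order 2 along every edge and circle. In particular, $\chi(\Sigma)<0$.

Let $W$ be the exterior of $\Sigma$ in $|O|$. Then
$$\chi(W)=\tfrac12\chi(\partial W)=\chi(\Sigma)<0.$$
Since $W$ has non-empty boundary, it is homotopy equivalent to a finite 2-complex with one vertex. So $\pi_1(W)$ has a presentation with $p$ generators and $q$ relators, where $p-q=1-\chi(W)\ge2$.

Let $w_1,\dots,w_s$ be meridians of the edges and circles of $\Sigma$. Adding the relators $w_l^2$ to this presentation gives $H$, and adding the relators $w_l$ gives $\pi_1(|O|)$. The latter group is infinite by (ii), and so by hypothesis it fails to have Property $(\tau)$. Proposition 6.1 shows that $H$ is large. $\square$

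## References

1. I. Agol, *Virtual Betti numbers of symmetric spaces*, arXiv:math/0611828.
2. I. Agol, *The virtual Haken conjecture* (with an appendix by I. Agol, D. Groves and J. Manning), Doc. Math. 18 (2013) 1045–1087.
3. B. Baumslag and S. J. Pride, *Groups with two more generators than relators*, J. London Math. Soc. 17 (1978) 425–426.
4. G. E. Bredon, *Introduction to Compact Transformation Groups*, Academic Press (1972).
5. K. S. Brown, *Cohomology of Groups*, Graduate Texts in Mathematics 87, Springer (1982).
6. T. Chinburg and E. Friedman, *The finite subgroups of maximal arithmetic Kleinian groups*, Ann. Inst. Fourier 50 (2000) 1765–1798.
7. D. Cooper, D. D. Long and A. W. Reid, *Essential closed surfaces in bounded 3-manifolds*, J. Amer. Math. Soc. 10 (1997) 553–563.
8. D. Cooper, D. D. Long and A. W. Reid, *On the virtual Betti numbers of arithmetic hyperbolic 3-manifolds*, Geom. Topol. 11 (2007) 2265–2276.
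9. J. Howie, *Free subgroups in groups of small deficiency*, J. Group Theory 1 (1998) 95–112.
10. M. Lackenby, *A characterisation of large finitely presented groups*, J. Algebra 287 (2005) 458–473.
11. M. Lackenby, *Large groups, Property $(\tau)$ and the homology growth of subgroups*, arXiv:math/0509036.
12. M. Lackenby, *Detecting large groups*, arXiv:math/0702571.
13. M. Lackenby, *Surface subgroups of Kleinian groups with torsion*, Invent. Math. 179 (2010) 175–190.
14. M. Lackenby, D. D. Long and A. W. Reid, *Covering spaces of arithmetic 3-orbifolds*, Int. Math. Res. Not. (2008); arXiv:math/0601677.
15. C. Maclachlan and A. W. Reid, *The Arithmetic of Hyperbolic 3-Manifolds*, Graduate Texts in Mathematics 219, Springer (2003).
16. P. B. Shalen, *Volume and homology for hyperbolic 3-orbifolds, I*, arXiv:1709.07413.
17. T. N. Venkataramana, *Virtual Betti numbers of compact locally symmetric spaces*, arXiv:math/0611733.
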